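\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\Delta}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\exc}{Exc}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Minimal model programs for logbig divisors]
{On the termination of minimal model programs for logbig divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

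\begin{abstract}
Let $(X,\D)$ be a projective LC pair of any dimension and let $D=K_X+\D+M$ with $M$ nef.
We prove that every $D$-minimal model program terminates, and that there are only finitely many of them, in two cases: if $M$ is logbig, and if $D$ has a birational Zariski decomposition whose positive part is logbig and whose negative part contains no LC center.
For DLT pairs we prove a version of Kodaira's lemma which reduces logbig adjoint divisors to the KLT case.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\D)$ be a complex projective log canonical (LC) pair, and consider a divisor
$$D=K_X+\D+M,\qquad M \text{ a nef $\Q$-Cartier $\Q$-divisor}.$$
When the pair is KLT and $D$ is big, the ring $R(X,D)=\bigoplus_m H^0(X,\lfloor mD\rfloor)$ is finitely generated by \cite{BCHM10}.

Cacciola \cite{Cac} asked how much positivity along the LC centers is needed to keep this conclusion for LC pairs.
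His Conjecture 1 assumes that the augmented base locus $\B_+(D)$ contains no LC center; it was proved by Birkar and Hu \cite{BH14}.
His Conjectures 2 and 2b assume only that $D$, or a birational pullback of it, has a Zariski decomposition $P+N$ in which $P$ is \emph{logbig} in the sense of Reid, that is, big and big on every LC center.
He proved Conjecture 2 for DLT pairs, and Conjecture 2b in dimension at most three.

Behind finite generation lies the expectation that every minimal model program (MMP) stops, whatever choices are made along the way.
Since proofs of abundance and of the existence of minimal models have now been announced \cite{OAIa,OAIb}, termination is the main open part of the program.
Building on the work of Han, Qi and Zhuang \cite{HQZ}, Hashizume \cite{Has26} proved it in every dimension for KLT pairs with big boundary or big log canonical divisor.
Hu and Huang \cite{HH26} extended this to LC pairs whose boundary contains an ample divisor.
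By \cite[Lemma 3.1]{Cac}, their theorem covers the setting of Conjecture 1.

Here we prove termination under logbigness hypotheses.

\begin{theorem}[see Theorem \ref{finite} and Corollary \ref{cases}]\label{introLC}
Let $(X,\D)$ and $D=K_X+\D+M$ be as above. Assume one of the following.
\begin{enumerate}
\item $M$ is logbig for $(X,\D)$.
\item There is a birational morphism $f:Z\to X$ with $f^*D=P+N$, where $P$ is nef and $N$ is effective. Writing $K_Z+\D_Z=f^*(K_X+\D)$, the divisor $P$ is logbig for $(Z,\D_Z)$ and $\supp N$ contains no LC center of $(Z,\D_Z)$.
\end{enumerate}
Then every $D$-MMP terminates, and there are only finitely many $D$-MMPs.
In particular their lengths are bounded.
\end{theorem}

We do not assume that $X$ is $\Q$-factorial, nor that $M$ or $P$ is semiample.
In general such a divisor $D$ is not a multiple of the adjoint divisor of an LC pair with an ample part in the boundary (Example \ref{cone}).

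For DLT pairs, on the other hand, we show that logbigness is stronger than it appears.

\begin{theorem}[see Theorems \ref{dltP} and \ref{dltM}]\label{introDLT}
Let $(X,\D)$ be a projective DLT pair and let $D=K_X+\D+M$ with $M$ nef.
\begin{enumerate}
\item If $D=P+N$ is a $\Q$-CKM Zariski decomposition with $P$ logbig, then $\B_+(D)$ contains no LC center.
\item If $M$ is logbig, then $\B_+(K_X+\D+mM)$ contains no LC center for $m\gg0$. Moreover $D\sim_\Q c(K_X+\D')$ for some $c>0$ and some KLT pair $(X,\D')$ with $\D'$ big.
\end{enumerate}
\end{theorem}

Thus, for DLT pairs, the hypothesis of Conjecture 2 implies that of Conjecture 1.
It also follows that a DLT pair with $-(K_X+\D)$ nef and logbig is of Fano type (Corollary \ref{fano}).

These results fall short of the termination conjecture, which we do not prove even for LC pairs of log general type.
In particular we do not settle termination in the remaining case of the setting of Conjecture 2b, where an LC center lies in $\supp N$.
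Example \ref{infinite} shows that the finiteness statement of Theorem \ref{introLC} is false there.

The induction on LC centers in Section \ref{secLC}, with adjunction to finite covers, is the one of Hu and Huang \cite[Sections 3--4]{HH26}, and it ends in Hashizume's theorem.
What we add is that the positivity needed on a center can come from the nef part or from the positive part, and that this positivity survives the MMP.
Section \ref{secDLT} is independent of that argument and rests on vanishing theorems.

\section{Preliminaries}

\subsection{Notation and conventions}
We work over $\C$ and follow \cite{KM98}.
Varieties are projective, birational models are normal, and divisors have rational coefficients.
Boundaries of LC and DLT pairs are effective; their crepant pullbacks need not be.
An \emph{LC place} is a prime divisor over $X$ of log discrepancy zero, and an \emph{LC center} is the center of an LC place.

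A $\Q$-Cartier divisor is \emph{logbig} for $(X,\D)$ if it is big and its restriction to every LC center is big.
A \emph{$\Q$-CKM Zariski decomposition} is an expression $D=P+N$, with $P$ nef and $N$ effective, such that $H^0(X,mP)=H^0(X,mD)$ for all sufficiently divisible $m$.

If $g:Z\to Y$ is birational, $L$ is a big $\Q$-Cartier divisor on $Y$, and $F$ is an effective $g$-exceptional $\Q$-Cartier divisor, then by \cite[Proposition 2.3]{BBP13}
\begin{equation}\label{bplus}
\B_+(g^*L+F)=g^{-1}(\B_+(L))\cup\exc(g).
\end{equation}

\subsection{Minimal model programs}
We use generalized pairs $(X,B+\bM)$ in the sense of \cite{BZ16}, always with a $\Q$-Cartier nef part on some model.
We call $K_X+B+\bM_X$ the \emph{adjoint divisor}, and write $\overline{L}$ for the b-divisor of pullbacks of a $\Q$-Cartier divisor $L$.
The divisor $D=K_X+\D+M$ is the adjoint divisor of $(X,\D+\overline M)$, which has the same log discrepancies as $(X,\D)$.

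\begin{definition}
Let $(X_i,B_i+\bM)$ be a generalized LC pair with adjoint divisor $D_i$.
A \emph{step} is a diagram of birational morphisms of normal varieties
$$X_i\xrightarrow{\ f_i\ }T_i\xleftarrow{\ f_i^+\ }X_{i+1}$$
such that $f_i^+$ is small, $-D_i$ is $f_i$-ample, and the pushforward $D_{i+1}$ of $D_i$ is $\Q$-Cartier and $f_i^+$-ample.
We let $B_{i+1}$ be the pushforward of $B_i$, and $C_i\subseteq T_i$ the union of the images of the two exceptional loci.
The step is \emph{trivial} if $C_i=\emptyset$.
A \emph{$D_0$-MMP} is a finite or infinite sequence of nontrivial steps starting from $X_0$, considered up to isomorphisms compatible with the maps from $X_0$.
\end{definition}

This includes flips and divisorial contractions. We do not require $f_i$ to be extremal.

\begin{lemma}[{\cite[Lemmas 2.1 and 2.2]{HH26}}]\label{steps}
Consider a sequence of steps, some of which may be trivial.
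\begin{enumerate}
\item On the normalized graph of $X_i\dashrightarrow X_{i+1}$, the pullback of $D_i$ minus the pullback of $D_{i+1}$ is effective, and its support is the whole inverse image of $C_i$.
Hence log discrepancies do not decrease, and they increase exactly for the divisors whose center on $T_i$ lies in $C_i$.
\item Given a $\Q$-factorial DLT modification $Y_0\to X_0$, there are $\Q$-factorial DLT modifications $Y_i\to X_i$ such that $Y_i\dashrightarrow Y_{i+1}$ is a finite sequence of extremal flips and divisorial contractions over $T_i$ for the adjoint divisor.
These are isomorphisms over $T_i\setminus C_i$, and there is at least one of them if $C_i\neq\emptyset$.
\end{enumerate}
\end{lemma}

We say that an LC center $V$ of $X_0$ \emph{survives} a sequence of steps if none of its successive strict transforms $V_i$ maps into $C_i$.
Then each step is an isomorphism at the generic point of $V_i$.
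By Lemma \ref{steps}(1), the LC centers of $X_i$ are the strict transforms of the centers which survive the first $i$ steps.

\subsection{Known results}

\begin{theorem}[{\cite[Theorem 1.1]{Has26}}]\label{hashizume}
If $(Y,\Xi)$ is a projective KLT pair and $\Xi$ is big, then every sequence of extremal $(K_Y+\Xi)$-flips and divisorial contractions is finite.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Fuj11}}]\label{conethm}
Let $S$ be normal, let $\Xi\geq0$ with $K_S+\Xi$ $\Q$-Cartier, and let $A$ be ample. Then
$$\NE(S)=\NE(S)_{K_S+\Xi+A\geq0}+\NE(S)_{\mathrm{Nlc}}+\sum_{j=1}^r R_j$$
for finitely many rays $R_j$. Here $\NE(S)_{\mathrm{Nlc}}$ is the closed cone spanned by the curves in the non-LC locus of $(S,\Xi)$.
\end{theorem}

We also use two results of Birkar and Zhang.
Fix the dimension, a DCC set containing the boundary coefficients, and an integer which makes the nef part b-Cartier.
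Then generalized adjunction to a component of coefficient one of a generalized LC pair gives a generalized LC pair whose boundary coefficients lie in a fixed DCC set \cite[4.7--4.9]{BZ16}.
Moreover, the generalized LC thresholds of effective Cartier divisors satisfy the ACC \cite[Theorem 1.5]{BZ16}.

The following form of the Reid--Fukuda vanishing theorem is well known.

\begin{lemma}\label{vanishing}
Let $h:W\to Y$ be a morphism with $W$ smooth, and let $\Gamma$ be a divisor with simple normal crossing support and coefficients in $[0,1]$.
Suppose that $W$ and all strata of $\lfloor\Gamma\rfloor$ are generically finite onto their images.
If $F$ is Cartier and $F-(K_W+\Gamma)$ is $h$-nef, then $R^ih_*\OO_W(F)=0$ for $i>0$, and
$h_*\OO_W(F)\to h_*\OO_U(F)$ is surjective for every stratum $U$ of $\lfloor\Gamma\rfloor$.
\end{lemma}

\begin{proof}
If $\lfloor\Gamma\rfloor=0$, this is relative Kawamata--Viehweg vanishing.
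Otherwise let $S$ be a component of $\lfloor\Gamma\rfloor$.
The hypotheses hold for $(W,\Gamma-S,F-S)$ and for $(S,(\Gamma-S)|_S,F|_S)$.
Both claims now follow from the sequence $0\to\OO_W(F-S)\to\OO_W(F)\to\OO_S(F)\to0$, by induction on the dimension and on the number of components. For the second claim we choose $S\supseteq U$.
\end{proof}

\section{DLT logbig case}\label{secDLT}

A subvariety which is not contracted by a birational morphism may well lie in its exceptional locus.
This cannot happen to the LC centers of a DLT pair, if none of them is contracted and the morphism is of the kind produced by an MMP.

\begin{proposition}\label{key}
Let $(Z,\Theta)$ be a DLT pair and let $g:Z\to Y$ be a birational morphism onto a normal variety.
Let $N$ be an effective $g$-exceptional $\Q$-Cartier divisor such that $N-(K_Z+\Theta)$ is $g$-nef.
If every LC center of $(Z,\Theta)$ is generically finite onto its image, then no LC center is contained in $\exc(g)$.
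\end{proposition}

\begin{proof}
We use induction on the codimension $k$ of the LC center $V$.
For $k=1$ the claim holds because $Y$ is normal.
Let $k\geq2$. Since $\supp N\subseteq\exc(g)$, no LC center of codimension less than $k$ lies in $\supp N$.

Let $\eta$ be the generic point of $V$ and put $y=g(\eta)$.
Near $\eta$ the variety $Z$ is smooth and $\Theta=S_1+\dots+S_k$, where the $S_j$ are cut out by a regular system of parameters $z_1,\dots,z_k$ of $\OO_{Z,\eta}$.
Let $U_j$ be the component of $\bigcap_{l\neq j}S_l$ containing $V$.
We will find $x_j\in\OO_{Y,y}$ whose pullback is $z_j$ times a unit.

Take a log resolution $\mu:W\to Z$ of $(Z,\Theta+N)$ which is an isomorphism over the locus where $Z$ is smooth and $\supp(\Theta+N)$ has simple normal crossings.
Put $h=g\circ\mu$ and
$$K_W+B=\mu^*(K_Z+\Theta-N).$$
An LC place of $(Z,\Theta-N)$ is an LC place of $(Z,\Theta)$ whose center is not in $\supp N$, and $\mu$ is an isomorphism over the generic point of such a center.
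So the part of $B$ with coefficient one is the strict transform $S'$ of $\lfloor\Theta\rfloor$, and every stratum of $S'$ is generically finite onto its image in $Y$.

Write $B=S'+\{B\}-F$. Then $F$ is effective, integral and $h$-exceptional.
Let $S'_j$ and $U'_j$ be the strict transforms of $S_j$ and $U_j$.
The variety $U'_j$ is a stratum of $S'-S'_j$, and it is not contained in $S'_j\cup\supp F$. The divisor
$$(F-S'_j)-\big(K_W+S'-S'_j+\{B\}\big)=-(K_W+B)$$
is $h$-nef. By Lemma \ref{vanishing} we get a surjection
\begin{equation}\label{restriction}
h_*\OO_W(F-S'_j)\longrightarrow h_*\OO_{U'_j}(F-S'_j).
\end{equation}
Since $F$ is exceptional, the local sections on the left are regular functions on $Y$ whose pullback vanishes on $S_j$.

The morphism $U'_j\to g(U_j)$ is generically finite, and $y$ is a point of codimension one of $g(U_j)$.
Hence this morphism is finite over a neighbourhood of $y$, and over an affine neighbourhood the sheaf $\OO_{U'_j}(F-S'_j)$ is globally generated.
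Let $V'\subset U'_j$ be the strict transform of the prime divisor $V\subset U_j$.
Lift, by \eqref{restriction}, a section which generates this sheaf at the generic point of $V'$.
We obtain $x_j\in\OO_{Y,y}$, vanishing on $S_j$, with
$$\ord_V(x_j|_{U_j})=\ord_{V'}(S'_j|_{U'_j})-\ord_{V'}(F|_{U'_j})\leq1.$$
Write $x_j=z_ju_j$ in $\OO_{Z,\eta}$. As $z_j|_{U_j}$ has order one along $V$, the element $u_j$ is a unit.

Therefore the maximal ideal of $\OO_{Y,y}$ generates that of $\OO_{Z,\eta}$.
The residue field extension is finite, so $\eta$ is an isolated point of $g^{-1}(y)$.
By Zariski's main theorem $g$ is an isomorphism at $\eta$.
\end{proof}

\begin{theorem}\label{dltP}
Let $(X,\D)$ be a DLT pair and let $D=K_X+\D+M$ with $M$ nef.
If $D=P+N$ is a $\Q$-CKM Zariski decomposition and $P$ is logbig, then $\B_+(D)$ contains no LC center of $(X,\D)$.
\end{theorem}

\begin{proof}
Under these hypotheses $P$ is semiample, by \cite[Theorem 4.2]{Cac}.
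So $P\sim_\Q g^*A$, where $g:X\to Y$ is birational, $Y$ is normal and $A$ is ample.
For sufficiently divisible $m'\geq m$ we have $H^0(X,m'P+mN)=H^0(X,m'P)$.
Letting $m'$ grow, we get $g_*\OO_X(mN)=\OO_Y$, so $N$ is $g$-exceptional.
By \eqref{bplus}, $\B_+(D)=\exc(g)$.

The divisor $N-(K_X+\D)=M-P$ is $g$-nef.
Every LC center is generically finite onto its image, because $P$ is big on it.
We conclude by Proposition \ref{key}.
\end{proof}

\section{LC logbig case}\label{secLC}

In this section $(X,\D)$ is an LC pair, $M$ is nef and $D=K_X+\D+M$.
Our hypothesis can be checked separately on each LC center.

\begin{definition}\label{positive}
Let $V$ be either $X$ or an LC center of $(X,\D)$.
We say that $V$ is \emph{positive} if one of the following holds.
\begin{description}
\item[P1] $(M-sD)|_V$ is big for some rational $s\geq0$.
\item[P2] There are a birational morphism $f:Z\to X$, a decomposition $f^*D=P+N$ with $P$ nef and $N$ effective, and a subvariety $V'\subseteq Z$ such that
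$$f(V')=V,\qquad V'\not\subseteq\supp N,\qquad (P+f^*M)|_{V'}\text{ is big}.$$
\end{description}
\end{definition}

The data in \textbf{P2} may depend on $V$. By Kodaira's lemma, $X$ is positive when $D$ is big.

Fix a finite or infinite $D$-MMP $(X_i,\D_i+\overline M)$, with adjoint divisors $D_i$.
The next lemma is \cite[Lemma 3.1 and Proposition 3.2]{HH26} with the nef part carried along.

\begin{lemma}\label{adjunction}
Let $V$ be $X$ or a surviving LC center, with $\dim V>0$.
There are finite surjective morphisms $\rho_i:S_i\to V_i$, from normal varieties with the same function field, and generalized LC pairs
$$(S_i,\,B_i+\bN+\bM_S),\qquad \bM_S=\overline{\rho_0^*(M|_V)},$$
where $\bN$ is b-nef and independent of $i$.
Their adjoint divisors $L_i$ and log discrepancies $a_i$ have the following properties.
\begin{enumerate}
\item $L_i\sim_\Q\rho_i^*(D_i|_{V_i})$.
\item For a prime divisor $G$ over $S_0$ we have $a_{i+1}(G)\geq a_i(G)$, with strict inequality exactly when the center of $G$ maps into $C_i$. In particular $\overline{L}_{i+1}\leq\overline{L}_i$.
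\item The coefficients of the $B_i$ lie in a DCC set independent of $i$.
\item If $a_i(G)=0$, then the center of $G$ maps onto an LC center of $X_i$ strictly contained in $V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V=X$, take $S_i=X_i$ and $\bN=0$.

Otherwise choose a $\Q$-factorial DLT modification $Y_0\to X$ on which an LC place $E$ with center $V$ is a divisor, and lift the MMP by Lemma \ref{steps}(2).
Since $V$ survives, $E$ has a strict transform $E_i\subset Y_i$ which maps onto $V_i$.
Let $E_i\to S_i\to V_i$ be the Stein factorization.
The function field of $S_i$ is the algebraic closure of $\C(V)$ in $\C(E)$.

Adjunction gives generalized LC pairs $(E_i,\Gamma_i+\bM_E)$, where $\bM_E$ is the b-divisor of pullbacks of $M|_V$.
The coefficients of the $\Gamma_i$ lie in a fixed DCC set.
For a prime divisor $G$ on a smooth model of $S_0$, take a resolution of $E_i$ which maps to this model and on which $\bM_E$ descends.
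Let $t_i(G)$ be the LC threshold of the pullback of $G$, over the generic point of $G$, with respect to the crepant boundary on this resolution.

The divisor $\Gamma_0$ is the usual different, and $K_{E_0}+\Gamma_0$ is $\Q$-linearly equivalent to the pullback of $(K_X+\D)|_V$.
By the canonical bundle formula \cite[Theorem 3.6]{FG14}, the moduli part $\bN$ of $(E_0,\Gamma_0)\to S_0$ descends to a nef $\Q$-Cartier divisor on some model.
Let $B_0$ be the discriminant.
As $\bM_S$ descends to $S_0$, the generalized pair $(S_0,B_0+\bN+\bM_S)$ satisfies (1), and $a_0(G)=t_0(G)$.

Now let $R$ be the pullback of $D$ minus the pullback of $D_i$ on the normalized joint graph of $X_0,\dots,X_i$.
It is the sum of the pullbacks of the effective divisors of Lemma \ref{steps}(1), and its support does not contain the strict transform of $V$.
So $R$ pulls back to an effective divisor $Q$ on a common resolution of $S_0,\dots,S_i$.
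The b-divisor $\overline{L}_0-\overline Q$ is $\Q$-linearly equivalent to the pullback of $D_i$, so it equals $\overline{L}_i$ for a divisor $L_i$ on $S_i$.
Define $B_i$ by requiring $L_i$ to be the adjoint divisor. Then (1) holds and
$$a_i(G)=a_0(G)+\ord_GQ.$$
Together with Lemma \ref{steps}(1), this gives (2).

On a common log resolution of $Y_0,\dots,Y_i$, the crepant boundaries of $Y_0$ and $Y_i$ differ by the pullback of $R$.
Restricting to the strict transform of $E$, we see that the crepant boundaries of $E_0$ and $E_i$ differ by the pullback of $Q$.
Hence
$$t_i(G)=t_0(G)+\ord_GQ=a_i(G),$$
and in particular $a_i(G)\geq0$.

If $G$ is a prime divisor on $S_i$, its pullback to $E_i$ is a nonzero effective Cartier divisor over the generic point of $G$.
Since $\Gamma_i\geq0$ we get $t_i(G)\leq1$, so that $B_i\geq0$.
The ACC for generalized LC thresholds gives (3).

Finally suppose that $t_i(G)=0$.
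Then some LC place of $(E_i,\Gamma_i+\bM_E)$ maps onto the center of $G$.
On a log resolution of $Y_i$, the center of this place is a stratum of the coefficient one part of the crepant boundary.
Its image in $X_i$ is therefore an LC center, and this proves (4).
\end{proof}

The boundaries $B_i$ and the divisors $L_i$ decrease along the MMP, so their bigness may be lost.
The two conditions of Definition \ref{positive} do persist.

\begin{lemma}\label{persistence}
In Lemma \ref{adjunction}, suppose that $V$ is positive.
Then there is $s\in\Q$ such that, for every $i$, the b-divisor $\bM_S+s\overline{L}_i$ is big on a model where it descends.
\end{lemma}

\begin{proof}
Suppose that $(M-s_0D)|_V$ is big, with $s_0\geq0$.
Then $\bM_S-s_0\overline{L}_i\geq\bM_S-s_0\overline{L}_0$, and we take $s=-s_0$.

Suppose that \textbf{P2} holds. We show that $s=1$ works.
Let $p:Z_i\to Z$ and $q:Z_i\to X_i$ be the projections of the normalized graph of $Z\dashrightarrow X_i$.
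The map $X\dashrightarrow X_i$ is an isomorphism at the generic point of $V$, so $p$ is an isomorphism over the generic point of $V'$.
Let $V''\subseteq Z_i$ be the strict transform of $V'$, and put
$$N_i=q^*D_i-p^*P.$$
The divisor $p^*N-N_i=p^*f^*D-q^*D_i$ is effective and $q$-exceptional.
So $q_*N_i\geq0$. Since $-N_i$ is $q$-nef, the negativity lemma gives $0\leq N_i\leq p^*N$.
In particular $V''\not\subseteq\supp N_i$, and
$$(q^*D_i+p^*f^*M)|_{V''}=p^*(P+f^*M)|_{V''}+N_i|_{V''}$$
is big.

This divisor is the pullback of the sum of $M$ and $D_i$ on the graph of $V\dashrightarrow V_i$, so that sum is big.
A common resolution of $S_0$ and $S_i$ is generically finite over this graph. Hence $\bM_S+\overline{L}_i$ is big.
\end{proof}

\begin{lemma}\label{perturbation}
Let $(S,B+\bN+\bM)$ be a generalized LC pair with adjoint divisor $L$, where $\bN$ and $\bM$ are b-nef.
Suppose that $\bM+s\overline L$ is big for some $s\in\Q$.
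Then there are a rational $c>0$, an ample $A$ and an effective $\Xi$ such that
$$cL\sim_\Q K_S+\Xi+A,$$
and $(S,\Xi)$ is KLT wherever the generalized pair is KLT.
\end{lemma}

\begin{proof}
Take a log resolution $\pi:W\to S$ on which $\bN$ and $\bM$ descend, and write
$\pi^*L=K_W+B_W+\bN_W+\bM_W$.
Choose $H$ ample and $G\geq0$ with $\bM_W+s\pi^*L\sim_\Q H+G$.
For a small rational $t>0$ we have $c:=1+ts>0$ and
$$c\,\pi^*L\sim_\Q K_W+B_W+tG+H_t,\qquad H_t:=\bN_W+(1-t)\bM_W+tH.$$
The divisor $H_t$ is ample.
If $t$ is small enough, $(W,B_W+tG)$ is sub-KLT over the KLT locus of the generalized pair.

Choose $A$ ample on $S$ and so small that $H_t-\pi^*A$ is ample.
Let $H'\sim_\Q H_t-\pi^*A$ be a general effective divisor with small coefficients, and put $\Xi=\pi_*(B_W+tG+H')\geq0$.
Then $K_S+\Xi\sim_\Q cL-A$ and $K_W+B_W+tG+H'=\pi^*(K_S+\Xi)$.
\end{proof}

\begin{theorem}\label{termination}
If $X$ and all the LC centers of $(X,\D)$ are positive, then every $D$-MMP is finite.
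\end{theorem}

\begin{proof}
Suppose that we have an infinite $D$-MMP.
Since $(X,\D)$ has finitely many LC centers, for $i\gg0$ every LC center of $X_i$ comes from one that survives the whole sequence.
Let $V$ be $X$ or a surviving center. We prove, by induction on $\dim V$, that
\begin{equation}\label{avoid}
f_i(V_i)\cap C_i=\emptyset\qquad\text{for } i\gg0.
\end{equation}
For $V=X$ this is a contradiction. If $V$ is a point, \eqref{avoid} holds because $V$ survives.

Let $\dim V>0$, and let $\Sigma_i\subset X_i$ be the union of the LC centers of dimension less than $\dim V$.
By induction there is $i_0$ such that $f_i(\Sigma_i)\cap C_i=\emptyset$ for $i\geq i_0$.
From then on, each step identifies a neighbourhood of $\Sigma_i$ with one of $\Sigma_{i+1}$.
We use the notation of Lemma \ref{adjunction}. By part (4) of that lemma, the non-KLT locus of $S_i$ maps into $\Sigma_i$.

Let $T'_i$ be the normalization of $f_i(V_i)$ in $\C(S_0)$. We get birational morphisms
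\begin{equation}\label{induced}
S_i\longrightarrow T'_i\longleftarrow S_{i+1},
\end{equation}
which are isomorphisms away from the inverse image of $C_i$.
The divisors $-L_i$ and $L_{i+1}$ are ample over $T'_i$.

\smallskip
\emph{Step 1: for $i\gg0$, the diagram \eqref{induced} is a step, possibly trivial.}
Let $i\geq i_0$, and let $G$ be a prime divisor on $S_{i+1}$ which maps into $C_i$. Then
$$a_{i_0}(G)\leq a_i(G)<a_{i+1}(G)\leq1.$$
The center of $G$ on $S_{i_0}$ does not map into $\Sigma_{i_0}$: otherwise its center on $S_i$ would map into $\Sigma_i$, whose image avoids $C_i$.
Only finitely many divisors have $a_{i_0}(G)<1$ and center meeting the KLT locus of $S_{i_0}$, by \cite[Proposition 2.36]{KM98} applied on a log resolution.
If one of them occurred for infinitely many $i$, its coefficients in the corresponding $B_{i+1}$ would decrease strictly, against Lemma \ref{adjunction}(3).

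So, after increasing $i_0$, no prime divisor on $S_{i+1}$ maps into $C_i$.
Then $S_{i+1}\to T'_i$ is small, and $B_{i+1}$ is the pushforward of $B_i$ by Lemma \ref{adjunction}(2).

\smallskip
\emph{Step 2: only finitely many of these steps are nontrivial.}
Take a $\Q$-factorial DLT modification $(Y,\Theta+\bN+\bM_S)$ of $S_{i_0}$, with adjoint divisor $L_Y$.
By Lemma \ref{steps}(2), the steps \eqref{induced} lift to a sequence of extremal $L_Y$-flips and divisorial contractions.
The divisor $\lfloor\Theta\rfloor$ and its transforms lie over the sets $f_i(\Sigma_i)$, so all the lifted maps are isomorphisms near them.
Hence the lifted sequence is also an MMP for
$$L_\varepsilon=L_Y-\varepsilon\lfloor\Theta\rfloor,\qquad 0<\varepsilon\leq1,$$
which is the adjoint divisor of a generalized KLT pair.

By Lemma \ref{persistence} and the openness of bigness, $\bM_S+s\overline{L}_\varepsilon$ is big for small rational $\varepsilon$.
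Lemma \ref{perturbation}, with $A$ chosen general, gives $cL_\varepsilon\sim_\Q K_Y+\Xi+A$, where $c>0$ and $(Y,\Xi+A)$ is a KLT pair with big boundary.
By Theorem \ref{hashizume} the lifted sequence is finite. This proves Step 2.

\smallskip
Thus $a_i=a_{i+1}$ for $i\gg0$.
Every closed point of $S_i$ is the center of a divisor, so by Lemma \ref{adjunction}(2) no point of $S_i$ maps into $C_i$.
This is \eqref{avoid}.
\end{proof}

\section{Some consequences}

\begin{theorem}\label{finite}
Let $(X,\D)$ be an LC pair and let $D=K_X+\D+M$ with $M$ nef.
Suppose that $X$ and all the LC centers of $(X,\D)$ are positive.
Then there are only finitely many $D$-MMPs, and each variety $X_i$ reached by one of them has only finitely many $D_i$-negative extremal rays.
\end{theorem}

\begin{proof}
We begin with the second claim.
Let $V_i$ be $X_i$ or one of its LC centers, and let $\NE_{V_i}\subseteq\NE(X_i)$ be the closed cone spanned by the curves in $V_i$.
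Given a $D_i$-negative extremal ray $R$, choose $V_i$ minimal with $R\subseteq\NE_{V_i}$. Then $\dim V_i>0$.
It is enough to show that only finitely many rays $R$ lead to a given $V_i$.

By Lemmas \ref{adjunction}, \ref{persistence} and \ref{perturbation} we can write $cL_i\sim_\Q K_{S_i}+\Xi+A$, where $A$ is ample and the non-LC locus of $(S_i,\Xi)$ maps into the union of the LC centers strictly contained in $V_i$.
Since $\rho_i$ is finite and surjective, it maps $\NE(S_i)$ onto $\NE_{V_i}$.
Choose $z\in\NE(S_i)$ whose image spans $R$, and decompose it by Theorem \ref{conethm}:
$$z=z_++z_{\mathrm{Nlc}}+\sum_{j=1}^r z_j,\qquad z_j\in R_j.$$
As $R$ is extremal, the image of each summand lies in $R$.
The image of $z_+$ is zero, because $D_i$ is nonnegative on it.
The image of $z_{\mathrm{Nlc}}$ is a sum of elements of cones $\NE_W$, with $W\subsetneq V_i$ an LC center, so it is zero by the minimality of $V_i$.
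Hence $R$ is the image of one of the finitely many $R_j$.

A step from $X_i$ is determined by $f_i$, since $X_{i+1}$ is the ample model of $D_i$ over $T_i$.
In turn $f_i$ is determined by the face that it contracts, which is spanned by $D_i$-negative extremal rays.
So the tree of finite $D$-MMPs is locally finite.
It has no infinite branch by Theorem \ref{termination}, and by K\"onig's lemma it is finite.
\end{proof}

\begin{corollary}\label{cases}
The conclusions of Theorem \ref{finite} hold in both cases of Theorem \ref{introLC}.
They also hold if $(X,\D)$ is DLT and $D$ has a $\Q$-CKM Zariski decomposition with logbig positive part.
\end{corollary}

\begin{proof}
If $M$ is logbig, \textbf{P1} holds everywhere with $s=0$.

In the second case of Theorem \ref{introLC}, every LC center $V$ of $(X,\D)$ is the image of an LC center $V'$ of $(Z,\D_Z)$, and $X$ is the image of $V'=Z$. So \textbf{P2} holds.

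In the DLT case, the proof of Theorem \ref{dltP} shows that $\supp N$ lies in $\B_+(D)$, which contains no LC center. So we are in the second case, with $Z=X$.
\end{proof}

\begin{theorem}\label{dltM}
Let $(X,\D)$ be a DLT pair of dimension $n$. Let $M$ be nef and logbig, and let $r$ be a positive integer such that $rM$ is Cartier.
Then $\B_+(K_X+\D+mM)$ contains no LC center for every rational $m>2nr$.

Consequently there are a rational $c>0$, a KLT pair $(X,\D')$ and an ample $A$ with
$$K_X+\D+M\sim_\Q c\,(K_X+\D'+A).$$
\end{theorem}

\begin{proof}
For the first claim we may replace $X$ by a small $\Q$-factorialization.
Indeed this is an isomorphism at the generic points of the LC centers, and \eqref{bplus} applies.

Put $m_0=2nr$.
A $(K_X+\D+m_0M)$-negative extremal ray is $(K_X+\D)$-negative.
So it is spanned by a curve $C$ with $-(K_X+\D)\cdot C\leq2n$ \cite[Theorem 1.1]{Fuj11}, and this forces $M\cdot C=0$.
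Thus $rM$ is the pullback of a Cartier divisor under the contraction of the ray.
Since $M$ is logbig, the contraction is birational and is generically finite on every LC center.
By Proposition \ref{key}, with $N=0$, it is an isomorphism at the generic points of the LC centers.

After the divisorial contraction or the flip, which exists by \cite{BCHM10}, we have a $\Q$-factorial DLT pair whose LC centers are the strict transforms of the previous ones.
The transform of $M$ is again nef and logbig, and $r$ times it is Cartier. So we can repeat the argument.
By Theorem \ref{termination} we reach a pair $(X',\D_{X'})$ on which $K_{X'}+\D_{X'}+m_0M'$ is nef.

Fix $m>m_0$, put $L=K_X+\D+mM$, and let $L'$ be its transform on $X'$.
Then $L'$ is nef and logbig, so $\B_+(L')$ contains no LC center by Theorem \ref{dltP}.
Take a common resolution $p:W\to X$, $q:W\to X'$ which is an isomorphism at the generic points of the LC centers.
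We have $p^*L=q^*L'+F$, with $F$ effective and $q$-exceptional. By \eqref{bplus},
$$p^{-1}(\B_+(L))\subseteq q^{-1}(\B_+(L'))\cup\exc(q).$$
The first claim follows, and we also see that $L$ is big.

Now return to the original $X$, and write $L\sim_\Q H+G$, with $H$ ample and $G\geq0$ containing no LC center.
For a small rational $\theta>0$,
$$K_X+\D+M\sim_\Q(1-\theta)(K_X+\D)+\theta G+\big(\theta H+(1-\theta m)M\big).$$
The last bracket is ample, and $(X,\D+\frac{\theta}{1-\theta}G)$ is DLT.
By \cite[Proposition 2.43]{KM98}, part of the ample divisor can be used to make this pair KLT.
We get the second claim with $c=1-\theta$.
\end{proof}

Taking $M=-(K_X+\D)$ in Theorem \ref{dltM} gives the following.

\begin{corollary}\label{fano}
If $(X,\D)$ is DLT and $-(K_X+\D)$ is nef and logbig, then there is a KLT pair $(X,\D')$ with $-(K_X+\D')$ ample.
\end{corollary}

\section{Examples}

The first example shows that Theorem \ref{introDLT} fails for LC pairs.
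It also shows that Theorem \ref{introLC} cannot be deduced from \cite[Theorem 1.1]{HH26} by changing the boundary.

\begin{example}\label{cone}
Let $X$ be the blow-up, at a smooth point $q$, of the cone in $\PP^3$ over a smooth plane cubic.
The pair $(X,0)$ is LC, and its only LC center is the vertex $x$.
The divisor $-K_X$ defines the projection from $q$, so it is nef and big.
It has degree zero on the strict transform $C$ of the line through $x$ and $q$.

Put $M=-2K_X$, so that $D=-K_X$.
Both $M$ and $D$ are nef and logbig, but $x\in C\subseteq\B_+(D)$.
Suppose that $cD\equiv K_X+\D'+A$ for some $c$, with $(X,\D')$ LC and $A$ ample.
Then $\D'\cdot C=-A\cdot C<0$, so $x\in\supp\D'$.
This is impossible, because $x$ is an LC center of $(X,0)$.
\end{example}

The second example satisfies all the hypotheses of Conjecture 2 of \cite{Cac}, and has infinitely many flips.
It uses a negative section over a surface with infinitely many $(-1)$-curves, as do the examples of Gongyo and Fujino recalled in \cite[Section 1]{HH26}.
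The additional feature is that the positive part is logbig.

\begin{example}\label{infinite}
Let $S$ be the blow-up of $\PP^2$ at nine very general points.
Choose a very ample divisor $L$ on $S$ such that $K_S+\frac13L$ is ample. Let
$$\pi:X'=\PP_S\big(\OO_S\oplus\OO_S(L)\oplus\OO_S(2L)\big)\to S,$$
with tautological class $\xi$. We omit pullbacks from $S$ in the notation.
The three summands give sections $x$, $u$, $w$ of $\xi$, $\xi-L$, $\xi-2L$.
The system $|\xi|$ is free, and the curves that it contracts are those in the section $S_0=\{u=w=0\}$.

The smooth divisors $G_1=\{w=0\}$ and $G_2=\{xw=u^2\}$ meet only along $S_0$, where they are tangent.
Since $K_{X'}\sim-3\xi+K_S+3L$, we have
$$K_{X'}+\tfrac23(G_1+G_2)\sim_\Q-\xi+K_S+\tfrac13L.$$

Let $\sigma:X\to X'$ be the blow-up of $S_0$, with exceptional divisor $E$, and put
$$\D=\tfrac23(\widetilde G_1+\widetilde G_2+E),\qquad M=2\sigma^*\xi.$$
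In the chart $x=1$, $u=e$, $w=ey$, the three components of $\D$ are $y=0$, $y=e$ and $e=0$.
So $(X,\D)$ is an LC pair on a smooth fourfold, and its only LC center is $V=\{e=y=0\}\simeq S$. Moreover
$$D=K_X+\D+M=P+\tfrac13E,\qquad P\sim_\Q\sigma^*\big(\xi+K_S+\tfrac13L\big).$$
The divisor $\xi+K_S+\frac13L$ is ample, and $\sigma$ maps $V$ isomorphically onto $S_0$.
So this is a $\Q$-CKM Zariski decomposition with logbig positive part.
The center $V$ lies in the negative part.
Since $E|_V\sim-L$, we have $D|_V\sim_\Q K_S$.

Let $C\subset V$ be a $(-1)$-curve, and let $H$ be the pullback to $S$ of a very ample divisor under the contraction of $C$.
The sections $u$ and $w\cdot H^0(S,L)$ generate the ideal of $S_0$ twisted by $\xi-L$, so $\xi_1=\sigma^*(\xi-L)-E$ is free.
On $E\simeq\PP_S(\OO_S\oplus\OO_S(L))$ it restricts to the tautological class, which contracts only the curves in $V$.
Hence the free divisor $\sigma^*\xi+\xi_1+H$ has degree zero on $C$ and on no other curve.

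It therefore defines a small contraction of $C$, with $D\cdot C=-1$ and $M\cdot C=0$.
Its flip exists by \cite[Corollary 1.2]{Bir12}.
As $S$ has infinitely many $(-1)$-curves, there are infinitely many $D$-MMPs.
So the condition on $\supp N$ cannot be dropped from the finiteness statement of Theorem \ref{introLC}.
\end{example}

\end{document}
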